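\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sg}{\operatorname{sg}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bx}{\mathbf x}
\newcommand{\rest}{\restriction}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title{Borel sets with large squares and no perfect rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
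\subjclass[2020]{Primary: 03E35, 03E15; Secondary: 03E02, 03E05}

\begin{abstract}
For a cardinal $\lambda$ consider the statement:
\begin{enumerate}
\item[$\boxtimes_\lambda$] some $F_\sigma$ subset of the plane contains a square $X\times X$ with $|X|=\lambda$, but contains no product of two perfect sets.
\end{enumerate}
Starting from GCH, for any regular uncountable $\lambda$ below the first inaccessible, we force $\boxtimes_\lambda$ together with $2^{\aleph_0}=\lambda$, preserving cofinalities. This gives a negative answer to Shelah's question whether a Borel set containing an $\aleph_{\omega_1}$-rectangle must contain a perfect rectangle.

For $\lambda\ge\aleph_2$ the result is exact. In every c.c.c.\ extension of our model, the rectangles which guarantee a perfect rectangle are precisely those with both sides uncountable and one side larger than $\lambda$.
\end{abstract}

\maketitle
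\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\begin{enumerate}
\item[{}] [The problem, the results, an outline of the proof, and notation.]
\end{enumerate}

\noindent\S1\quad Boxes and records
\begin{enumerate}
\item[{}] [A box is a finite piece of a perfect rectangle. A record labels the pairs of nodes of a tree so that no label contains large boxes, and the label changes only finitely often along a pair of branches. We show (\ref{weight}) that the pairs of bounded weight contain no large box.]
\end{enumerate}

\noindent\S2\quad The forcing
\begin{enumerate}
\item[{}] [A condition has one record for each regular $\theta\le\lambda$. The main point (\ref{top}) is that the bounds on boxes pass from the upper records to the lower ones.]
\end{enumerate}

\noindent\S3\quad Amalgamation and preservation
\begin{enumerate}
\item[{}] [A single construction (\ref{double}) serves both to add a point and to amalgamate two conditions. We deduce (\ref{cover}) that cofinalities are preserved.]
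\end{enumerate}

\noindent\S4\quad Rectangles
\begin{enumerate}
\item[{}] [We read off the Borel set (\ref{main}), compute the exact threshold (\ref{exact}), and conclude that Shelah's question is independent of ZFC (\ref{indep}).]
\end{enumerate}

\section{Introduction}

An uncountable Borel set of reals has a perfect subset. The corresponding question in the plane is whether a Borel set which contains a product of two large sets must contain a product of two perfect sets. Shelah studied it in \cite{Sh522}, for squares and for rectangles. For squares he isolated a cardinal $\lambda_{\omega_1}(\aleph_0)$, lying between $\aleph_{\omega_1}$ and $\beth_{\omega_1}$, and proved (\cite[1.12, 1.13]{Sh522}):
\begin{enumerate}
\item[$(*)_1$] a Borel set containing a $\lambda_{\omega_1}(\aleph_0)$-square contains a perfect square, while for each smaller $\mu$ some c.c.c.\ forcing adds an $F_\sigma$ set with a $\mu$-square and no perfect square.
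\end{enumerate}
For rectangles he found a much lower bound (\cite[4.8, 4.11]{Sh522}):
\begin{enumerate}
\item[$(*)_2$] in a c.c.c.\ extension of a model of GCH, a Borel set containing an $(\aleph_1,\aleph_3)$-rectangle contains a perfect rectangle.
\end{enumerate}
Here $\aleph_3$ stands for $(2^{\aleph_1})^+$ of the ground model. It was left open whether there is a bound which does not depend on cardinal arithmetic. In \cite[Question 1.28]{Sh702} Shelah asks:
\begin{enumerate}
\item[$(*)_3$] must a Borel set containing, say, an $\aleph_{\omega_1}$-rectangle contain a perfect rectangle?
\end{enumerate}
In ZFC there is an $F_\sigma$ set with an $\aleph_1$-square and no perfect rectangle; for instance, Kubi\'s and Vejnar \cite{KuVe} cover an uncountable square by countably many continuous functions and their inverses. We know of no earlier consistent example with an $\aleph_3$-rectangle.

Our main result (\ref{main}) answers $(*)_3$:
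\begin{enumerate}
\item[$(*)_4$] assume GCH, and let $\lambda$ be regular and uncountable, with no inaccessible cardinal $\le\lambda$. In some cofinality preserving extension, $2^{\aleph_0}=\lambda$ and there is an $F_\sigma$ set which contains a $\lambda$-square but no perfect rectangle.
\end{enumerate}
In fact the square is covered by closed sets $F_n$ such that, in any rectangle contained in $F_n$, one of the sides has finite Cantor--Bendixson height, bounded in terms of $n$. The example survives further forcing, and we get an exact answer (\ref{exact}):
\begin{enumerate}
\item[$(*)_5$] if $\lambda\ge\aleph_2$, then in any c.c.c.\ extension of this model, for $\lambda_1\le\lambda_2\le2^{\aleph_0}$: every Borel set containing a $(\lambda_1,\lambda_2)$-rectangle contains a perfect rectangle \underline{iff} $\lambda_1\ge\aleph_1$ and $\lambda_2>\lambda$.
\end{enumerate}
In these models $2^{\aleph_1}=\lambda$ holds before the c.c.c.\ forcing, so Shelah's bound $(2^{\aleph_1})^+$ is sharp. Also, $(*)_3$ is independent of $\mathrm{ZFC}+\mathrm{MA}+2^{\aleph_0}>\aleph_{\omega_1}$. We do not know whether the restriction on inaccessibles can be removed; see \ref{disc}.

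The rectangle problem does not reduce to the square problem. For squares one can use relations among any number of points, and so step up an example from $\mu$ to $\mu^+$ by letting each ordinal code a structure on its predecessors (\cite[1.7]{Sh522}). In a rectangle nothing ties together two points on the same side, and by $(*)_2$ the stepping up fails already at $\aleph_3$. The whole obstruction has to be carried by a two-place colouring, and no c.c.c.\ forcing over a model of GCH can produce it.

Our forcing has a level for each regular $\theta\le\lambda$. Level $\theta$ arranges the points of $\lambda$ as branches of a tree and colours the pairs with $\theta$ colours. We measure a set of pairs by the finite \emph{boxes} it contains, that is, by the products of two binary trees whose splittings alternate. There are three ingredients.
\begin{enumerate}[(a)]
\item In a monochromatic $2\times2$ rectangle, the two sides split in the same order at levels $\theta$ and $\theta^+$. So a bound on boxes at level $\theta^+$ gives a bound for each single colour at level $\theta$.
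\item Along a pair of branches the colour changes only finitely often. This collects the $\theta$ colours into countably many sets, each with a bound on its boxes.
\item Each pair has colour $0$ at all but finitely many levels, and a stretch of levels with colour $0$ does not worsen the bound. This is what takes us past singular cardinals.
\end{enumerate}

Several ideas come from earlier work. Conditions with one layer for each regular cardinal were used by Baumgartner \cite{Ba} to obtain large strongly almost disjoint families, and our preservation argument follows the pattern of his proof and of Easton's. Komj\'ath and Shelah \cite{KoSh} step set mappings down through finitely many cardinals. Approximating closed sets by finite trees, and giving new colours to the new pairs in an amalgamation, is from \cite[1.13]{Sh522}. Our trees grow as in the usual forcing for a Kurepa tree, and the bookkeeping of amalgamations resembles that in Koszmider's semimorasses \cite{Ko}.

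\subsection{Notation}

The plane is ${}^\omega2\times{}^\omega2$. A $(\lambda_1,\lambda_2)$-rectangle is a set $Y_1\times Y_2$ with $|Y_i|=\lambda_i$. A $\lambda$-rectangle is a $(\lambda,\lambda)$-rectangle, and a $\lambda$-square is one with equal sides. A perfect rectangle is a product of two non-empty perfect sets. In a forcing extension, a Borel set is reinterpreted through its code.

For a space $Y$, let $Y^{(m)}$ be its $m$-th Cantor--Bendixson derivative. For finite sequences $s,t$, let $|s|$ be the length of $s$ and $s\wedge t$ their longest common initial segment. In forcing, $p\le q$ means that $q$ is the stronger condition. Standard facts, such as the $\Delta$-system lemma and the Erd\H os--Rado theorem, can be found in \cite{Je}.

\section{Boxes and records}

\begin{definition}\label{box}
1) A \emph{splitting function} on a set $A$ is a symmetric function $\Delta$ on $A\times A$, whose values are ordinals or $\infty$, such that $\Delta(a,b)=\infty$ iff $a=b$, and
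\[\Delta(a,c)\ge\min\{\Delta(a,b),\Delta(b,c)\}.\]
We write $a\sim_\gamma b$ for $\Delta(a,b)\ge\gamma$; this is an equivalence relation. One should think of $A$ as a set of branches of a tree, and of the $\sim_\gamma$-classes as the nodes of height $\gamma$.

\noindent 2) The \emph{sign} $\sg(a,a';b,b')$ is $-1$, $0$ or $1$ according as $\Delta(a,a')$ is less than, equal to, or greater than $\Delta(b,b')$. The quadruple is \emph{degenerate} if $a=a'$ or $b=b'$. In that case its sign does not depend on $\Delta$.

\noindent 3) For $1\le m<\omega$, an \emph{$m$-box} consists of two one-to-one sequences $\langle a_s:s\in{}^m2\rangle$ and $\langle b_t:t\in{}^m2\rangle$ from $A$ such that, for $s\ne s'$ and $t\ne t'$,
\[
\sg(a_s,a_{s'};b_t,b_{t'})=
\begin{cases}-1&\text{if }|s\wedge s'|\le|t\wedge t'|,\\ \ \ 1&\text{otherwise.}\end{cases}
\]
The \emph{pairs of the box} are the pairs $(a_s,b_t)$. The box is \emph{$\gamma$-separated} if the $a_s$ are pairwise $\sim_\gamma$-inequivalent, and so are the $b_t$.
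\end{definition}

\begin{fact}\label{subbox}
1) Given an $m$-box, let $\gamma_0=0$ and, for $i<m$,
\[\gamma_{i+1}=\max\{\Delta(b_t,b_{t'}):|t\wedge t'|=i\}+1 .\]
Then for $i\le m$ we have $a_s\sim_{\gamma_i}a_{s'}$ iff $s\rest i=s'\rest i$, and likewise for the $b_t$.

\noindent 2) If $i<j\le m$ and $s^*,t^*\in{}^i2$, then the points $a_s,b_t$ whose indices extend $s^*,t^*$ respectively, and vanish on $[j,m)$, form a $\gamma_j$-separated $(j-i)$-box. In particular, an $m$-box contains boxes of all smaller sizes.

\noindent 3) Suppose the values of $\Delta$ lie in $\omega\cup\{\infty\}$, and give $A$ the topology generated by the $\sim_k$-classes. If $Y_1,Y_2\subseteq A$ and $Y_1^{(m)},Y_2^{(m)}$ are non-empty, \underline{then} some $m$-box has all its pairs in $Y_1\times Y_2$.
\end{fact}

\begin{proof}
1), 2) Let
\[U_i=\{\Delta(a_s,a_{s'}):|s\wedge s'|=i\},\qquad V_i=\{\Delta(b_t,b_{t'}):|t\wedge t'|=i\}.\]
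The definition says that $U_0<V_0<U_1<V_1<\dots$. So $U_i\cup V_i\subseteq[\gamma_i,\gamma_{i+1})$, and both parts follow.

\noindent 3) By induction on $i\le m$ choose $a_s\in Y_1^{(m-i)}$ and $b_s\in Y_2^{(m-i)}$ for $s\in{}^i2$. At the step from $i$ to $i+1$, let $a_{s^\frown0}=a_s$. Choose $a_{s^\frown1}\in Y_1^{(m-i-1)}\setminus\{a_s\}$ so that $\Delta(a_s,a_{s^\frown1})$ exceeds all finite values of $\Delta$ among the points of step $i$. Then do the same for the $b_s$, exceeding also the new values $\Delta(a_t,a_{t^\frown1})$. Since $\Delta(x,x')>\Delta(x,y)$ implies $\Delta(x',y)=\Delta(x,y)$, we end with an $m$-box.
\end{proof}

\begin{definition}\label{record}
Let $L$ be a set of \emph{labels}, each label $\tau$ having a \emph{bound} $\bd(\tau)\in\omega\setminus\{0\}$. An \emph{$L$-record} is a tuple $\bx=(A,h,\Delta,d)$ such that:
\begin{enumerate}[(a)]
\item $h$ is an ordinal, the \emph{height}; $\Delta$ is a splitting function on $A$; and $\Delta(a,b)<h$ for $a\ne b$.
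\item $d=\langle d_\gamma:\gamma\le h\rangle$, where $d_\gamma:A\times A\to L$, and $d_\gamma(a,b)$ depends only on the $\sim_\gamma$-classes of $a$ and $b$.
\item For $a,b\in A$, the \emph{history} $\langle d_\gamma(a,b):\gamma\le h\rangle$ has finitely many runs, where a \emph{run} is a maximal interval on which it is constant.
\item For every $\gamma<h$ and $\tau\in L$:
\begin{enumerate}
\item[$\circledast_{\gamma,\tau}$] there is no $\gamma$-separated $\bd(\tau)$-box on all of whose pairs $d_\gamma$ has the value $\tau$.
\end{enumerate}
\end{enumerate}
We call $d_h(a,b)$ the \emph{final label} of $(a,b)$. The \emph{weight} $W(a,b)$ is the sum, over the runs of the history, of the bound of the label of the run. It is a positive integer.
\end{definition}

Clause (d) does not cover $\gamma=h$. For the records in our forcing conditions, that case will be proved in \ref{top}.

\begin{claim}\label{weight}
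Let $\bx$ be a record and $1\le n<\omega$. Assume $\circledast_{h,\tau}$ for every $\tau$ with $\bd(\tau)\le n$. \underline{Then} there is no $n^2$-box all of whose pairs have weight $\le n$.
\end{claim}

\begin{proof}
Suppose there is one, and let $\gamma_i\le h$ be as in \ref{subbox}(1). By induction on $k\le n$ we choose $s_k,t_k\in{}^{kn}2$ such that:
\begin{enumerate}
\item[$(*)_k$] if $s$ extends $s_k$ and $t$ extends $t_k$, then at least $k+1$ runs of the history of $(a_s,b_t)$ meet $[0,\gamma_{kn}]$.
\end{enumerate}
By \ref{record}(b), all these pairs have the same history on $[0,\gamma_{kn}]$, so it is enough to check $(*)_k$ for one of them. The case $k=0$ is trivial.

Given $s_k,t_k$ with $k<n$, let $\tau$ be the common label of these pairs at height $\gamma_{kn}$. Their weights are $\le n$, so $\bd(\tau)\le n$. Put $\gamma=\gamma_{(k+1)n}$. By \ref{subbox}(2), these pairs include those of a $\gamma$-separated $n$-box. By $\circledast_{\gamma,\tau}$, one of them, say $(a_s,b_t)$, has $d_\gamma(a_s,b_t)\ne\tau$. Let $s_{k+1},t_{k+1}$ be the restrictions of $s,t$ to $(k+1)n$.

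Now $(*)_n$ gives a pair of weight at least $n+1$, a contradiction.
\end{proof}

\begin{definition}\label{order}
For $L$-records $\bx=(A,h,\Delta,d)$ and $\bx'=(A',h',\Delta',d')$, let $\bx\le\bx'$ mean:
\begin{enumerate}[(a)]
\item $A\subseteq A'$, $h\le h'$, and $\Delta'$ extends $\Delta$;
\item $d'_\gamma(a,b)=d_{\min\{\gamma,h\}}(a,b)$ for $a,b\in A$ and $\gamma\le h'$;
\item each $a\in A'$ is $\sim_h$-equivalent in $\bx'$ to a member of $A$, which is necessarily unique.
\end{enumerate}
\end{definition}

\begin{fact}\label{union}
1) This is a partial order. If $\bx\le\bx'$, then each pair from $A$ has the same final label and the same weight in both records.

\noindent 2) An increasing chain $\langle\bx_i:i<\delta\rangle$ has an upper bound with $A=\bigcup_iA_i$ and $h=\sup_ih_i$. We call it the \emph{union} of the chain.
\end{fact}

\begin{proof}
1) Clear; an extension only prolongs the last run of an old history.

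\noindent 2) Let $\Delta=\bigcup_i\Delta_i$. Let $d_\gamma(a,b)=d_{i,\min\{\gamma,h_i\}}(a,b)$ for any $i$ with $a,b\in A_i$; this does not depend on $i$. An instance of \ref{record}(b) or (d) with $\gamma<h$ involves finitely many points, so it is an instance of the same clause in some $\bx_i$. For $\gamma=h$, clause (b) holds because $\sim_h$ is equality. The rest is immediate.
\end{proof}

\section{The forcing}

\begin{hypothesis}\label{hyp}
In \S2 and \S3 we assume GCH, and fix a regular uncountable $\lambda$ such that no cardinal $\le\lambda$ is inaccessible. Let $K$ be the set of infinite regular cardinals $\le\lambda$, and let $K^+=K\cup\{\lambda^+\}$. The members of $K^+$ are called \emph{levels}. Every uncountable level is a successor cardinal.
\end{hypothesis}

A label at level $\theta$ will point to a higher level, but there should be at most $\theta$ such labels. The next claim arranges this.

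\begin{claim}\label{pi}
There is $\pi:K^+\setminus\{\aleph_0\}\to K$ with $\pi(\ell)<\ell$ such that, for each $\theta\in K$,
\[|\{\ell:\pi(\ell)\le\theta<\ell\}|\le\theta .\]
\end{claim}

\begin{proof}
By induction on $\ell^*\in K^+$ we show that for every level $\kappa\le\ell^*$ there is such a function, defined on the levels in $(\kappa,\ell^*]$ and with values $\ge\kappa$. For $\kappa=\ell^*$ there is nothing to do. If $\ell^*=\theta^+$ with $\theta\ge\kappa$ regular, take a function for $(\kappa,\theta]$ and put $\pi(\ell^*)=\theta$.

Suppose $\ell^*=\mu^+$ with $\mu>\kappa$ singular. Choose an increasing continuous sequence of cardinals $\langle\mu_i:i<\cf(\mu)\rangle$ with limit $\mu$ and $\mu_0\ge\kappa+\cf(\mu)$. Use the induction hypothesis on $(\kappa,\mu_0^+]$ and on each $(\mu_i^+,\mu_{i+1}^+]$. The remaining levels are $\mu^+$ and the $\mu_i^+$ for limit $i$; send them all to $\mu_0^+$.

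For a given $\theta$, at most one of the intervals contributes to the displayed set. The remaining levels contribute only if $\theta\ge\mu_0^+$, and then there are at most $\cf(\mu)\le\theta$ of them.
\end{proof}

Fix such a $\pi$. The closure of a finite set of levels under $\pi$ is finite. We shall use:
\begin{enumerate}
\item[$\boxdot$] if $u\subseteq K^+$ is closed under $\pi$, $\theta\in K$, and $\ell$ is the first member of $u$ above $\theta$, then $\pi(\ell)\le\theta$, and $\pi(\ell)<\theta$ unless $\theta\in u$.
\end{enumerate}
This holds because $\pi(\ell)$ is a member of $u$ below $\ell$.

\begin{definition}\label{labels}
For $\theta\in K$, let $L_\theta$ be the set of triples $\tau=(\nu,\ell,n)$ such that:
\begin{enumerate}[(a)]
\item $\nu<\theta$, $\ell\in K^+$ and $1\le n<\omega$;
\item $\pi(\ell)\le\theta<\ell$, and if $\nu=0$ then $\pi(\ell)<\theta$.
\end{enumerate}
We call $\nu$ the \emph{colour} of $\tau$, and we let $\bd(\tau)=n^2+1$. By \ref{pi}, $|L_\theta|\le\theta$.
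\end{definition}

\begin{definition}\label{forcing}
1) We consider sequences $p=\langle\bx_\theta:\theta\in K\rangle$, where $\bx_\theta=(A_\theta,h_\theta,\Delta_\theta,d_\theta)$ is an $L_\theta$-record. We write $\sg_\theta$ and $W_\theta$ for the signs and weights in $\bx_\theta$, and $c_\theta(a,b)$ for the colour of the final label of $(a,b)$. A superscript $p$ is added when needed.

At the level $\lambda^+$ we always put $A_{\lambda^+}=\lambda$, $\Delta_{\lambda^+}(a,b)=0$ for $a\ne b$, and $c_{\lambda^+}(a,b)=W_{\lambda^+}(a,b)=1$ for all $a,b$. There are no boxes at this level.

\noindent 2) Such a sequence belongs to $\bfP$ \underline{iff} the following hold.
\begin{enumerate}[(A)]
\item For $\theta\le\theta'$ in $K$: $0\in A_\theta\subseteq A_{\theta'}\subseteq\lambda$, $|A_\theta|<\theta$ and $h_\theta<\theta$.
\item For $\theta\in K$ and $a,b\in A_\theta$, the final label of $(a,b)$ in $\bx_\theta$ is
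\[\big(c_\theta(a,b),\ \ell,\ W_\ell(a,b)\big),\]
where $\ell$ is the first level above $\theta$ with $c_\ell(a,b)\ne0$.
\item If $\theta\in K$, $a,a',b,b'\in A_\theta$, and $c_\theta$ is constant on $\{a,a'\}\times\{b,b'\}$, then
\[\sg_\theta(a,a';b,b')=\sg_{\theta^+}(a,a';b,b').\]
\item If $\mu<\lambda$ is a singular cardinal and $a,a',b,b'\in A_{\mu^+}$, then for every large enough level $\theta<\mu$ these points belong to $A_\theta$ and
\[\sg_\theta(a,a';b,b')=\sg_{\mu^+}(a,a';b,b').\]
\end{enumerate}

\noindent 3) Let $p\le q$ iff $\bx^p_\theta\le\bx^q_\theta$ for all $\theta\in K$. Let $p\le_\kappa q$ iff in addition $\bx^p_\theta=\bx^q_\theta$ for all $\theta\le\kappa$.
\end{definition}

\begin{claim}\label{basic}
1) If $p\in\bfP$ and $a,b\in A_\theta$, then $c_\ell(a,b)\ne0$ for only finitely many $\ell\ge\theta$.

\noindent 2) $\bfP\ne\varnothing$ and $|\bfP|\le\lambda$.
\end{claim}

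\begin{proof}
1) In clause (B) we have $W_\theta(a,b)\ge W_\ell(a,b)^2+1$. So the weight strictly decreases along the successive levels of non-zero colour.

\noindent 2) Let $A_\theta=\{0\}$ and $h_\theta=0$ for all $\theta\in K$. Let $u$ be the closure of $\{\lambda^+\}$ under $\pi$. Give $(0,0)$ the colour $1$ at the levels in $u$ and the colour $0$ elsewhere. Clause (B) then dictates the labels, first on $u$ going downwards, and then off $u$. They belong to $L_\theta$ by $\boxdot$. The bound on $|\bfP|$ follows from $|K|<\lambda=\lambda^{<\lambda}$.
\end{proof}

\begin{claim}\label{top}
Let $p\in\bfP$ and $\theta\in K$.

\noindent 1) The record $\bx_\theta$ satisfies $\circledast_{h_\theta,\tau}$ for every $\tau\in L_\theta$.

\noindent 2) For $n\ge1$, there is no $n^2$-box in $\bx_\theta$ all of whose pairs have weight $\le n$.
\end{claim}

\begin{proof}
Part (2) follows from part (1) by \ref{weight}.

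Suppose (1) fails for $p$. Among the counterexamples $\theta$ and $\tau=(\nu,\ell,n)$, take one with $n$ minimal. So there is an $(n^2+1)$-box in $\bx_\theta$ all of whose pairs have final label $\tau$. By (B), on the pairs of this box:
\begin{enumerate}[(i)]
\item $c_\theta$ is constantly $\nu$;
\item $c_{\theta'}$ is constantly $0$ for $\theta<\theta'<\ell$;
\item $W_\ell$ is constantly $n$.
\end{enumerate}
By induction on the level $\theta'\in[\theta,\ell]$, all the signs $\sg_{\theta'}(a_s,a_{s'};b_t,b_{t'})$ agree with the signs at level $\theta$. At the successor of a regular cardinal this follows from (C), by (i) and (ii). At the successor of a singular cardinal it follows from (D).

Thus the same points form an $(n^2+1)$-box at level $\ell$. In particular $\ell\ne\lambda^+$. A label $\tau'=(\nu',\ell',n')$ with $\bd(\tau')\le n$ has $n'<n$, so $\bx_\ell$ satisfies $\circledast_{h_\ell,\tau'}$ by the minimality of $n$. Now (iii) contradicts \ref{weight} for $\bx_\ell$.
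\end{proof}

\begin{claim}\label{mix}
Let $\kappa\in K$.

\noindent 1) Suppose $p,q\in\bfP$ and $\bx^p_\theta\le\bx^q_\theta$ for all $\theta>\kappa$. Let $p*_\kappa q$ have the records of $p$ at the levels $\le\kappa$ and those of $q$ at the higher levels. \underline{Then} $p*_\kappa q\in\bfP$ and $p\le_\kappa p*_\kappa q$.

\noindent 2) Every $\le_\kappa$-increasing sequence of length $<\kappa^+$ has a $\le_\kappa$-upper bound.
\end{claim}

\begin{proof}
1) Clause (A) is clear. For points of $A^p_\kappa$, the colours, weights and signs at the levels above $\kappa$ are the same in $q$ as in $p$, by \ref{union}(1). This gives (B) and (C) at the levels $\le\kappa$; at the higher levels they hold because $q\in\bfP$. Clause (D) is inherited from $p$ if $\mu<\kappa$, and from $q$ if $\mu>\kappa$.

\noindent 2) Take the union at each level $\theta>\kappa$. As $\theta$ is regular and $\theta\ge\kappa^+$, clause (A) holds. Each instance of (B), (C) or (D) concerns finitely many points. So it holds in some member of the sequence, and persists by \ref{union}(1).
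\end{proof}

\section{Amalgamation and preservation}

The next claim doubles some of the points, simultaneously at all levels $\le\kappa$. The pairs in $O$ are ``old'' and keep their labels. The other pairs are new.

\begin{claim}\label{double}
Let $p\in\bfP$ and $\kappa\in K$; symbols without a superscript refer to $p$. Assume:
\begin{enumerate}[(a)]
\item $A_\kappa\subseteq D\subseteq A_{\kappa^+}$, and $r:D\to A_\kappa$ is at most two-to-one and is the identity on $A_\kappa$.
\item $A_\kappa\times A_\kappa\subseteq O\subseteq D\times D$.
\item If $(a,b)\in O$ and $\ell$ is the first level above $\kappa$ with $c_\ell(a,b)\ne0$, then the final label of $(ra,rb)$ in $\bx_\kappa$ is $(c_\kappa(ra,rb),\ell,W_\ell(a,b))$.
\item If $a\ne a'$, $b\ne b'$, $\{a,a'\}\times\{b,b'\}\subseteq O$, and $c_\kappa$ is constant on $\{ra,ra'\}\times\{rb,rb'\}$, then
\[\sg_{\kappa^+}(a,a';b,b')=\sg_\kappa(ra,ra';rb,rb').\]
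\end{enumerate}
\underline{Then} there is $q\ge p$ which agrees with $p$ above $\kappa$ and is such that, for each level $\theta\le\kappa$:
\begin{enumerate}[(i)]
\item $A^q_\theta=r^{-1}[A_\theta]$ and $h^q_\theta=h_\theta+1$;
\item $\Delta^q_\theta(a,b)=\min\{\Delta_\theta(ra,rb),h_\theta\}$ for $a\ne b$;
\item $d^q_{\theta,\gamma}(a,b)=d_{\theta,\gamma}(ra,rb)$ for $\gamma\le h_\theta$;
\item if $a,b\in A^q_\theta$ and $(a,b)\in O$, then the final label of $(a,b)$ in $\bx^q_\theta$ is that of $(ra,rb)$ in $\bx_\theta$.
\end{enumerate}
\end{claim}

\begin{proof}
Clauses (i)--(iv) define all of $q$ except the final labels of the \emph{new} pairs, those in $(D\times D)\setminus O$.

\stage{A} The colours of the new pairs.

Let $(a,b)$ be new. Let $I(a,b)$ be the set of levels $\theta\le\kappa$ with $a,b\in A^q_\theta$. It is a final segment of the levels $\le\kappa$, and contains $\kappa$. Let $u(a,b)$ be the closure under $\pi$ of
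\[\{\kappa\}\cup\{\theta\in I(a,b):c_\theta(ra,rb)\ne0\}.\]
By \ref{basic}(1), $u(a,b)$ is finite.

Fix $\theta\le\kappa$. To the new pairs with $\theta\in I(a,b)\cap u(a,b)$, assign pairwise distinct non-zero colours $c^q_\theta(a,b)<\theta$ outside the range of $c_\theta$. We call these colours \emph{fresh}. There is room for them, since $|A^q_\theta|<\theta$. To the new pairs with $\theta\in I(a,b)\setminus u(a,b)$, assign the colour $0$. We get:
\begin{enumerate}
\item[$\oplus_1$] if a pair from $A^q_\theta$ does not have a fresh colour at level $\theta$, then $c^q_\theta(a,b)=c_\theta(ra,rb)$; and at level $\kappa$ every new pair has a fresh colour.
\end{enumerate}

\stage{B} The final labels of the new pairs.

We define them as clause (B) of \ref{forcing} dictates. We do so first at the finitely many levels in $I(a,b)\cap u(a,b)$, going downwards, and then at the other levels in $I(a,b)$. Each time, the weight $W^q_\ell(a,b)$ which is needed has already been determined.

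We must check that the resulting triple $(\nu,\ell,n)$ belongs to $L_\theta$. For $\theta<\kappa$, the level $\ell$ is the first member of $u(a,b)$ above $\theta$, so $\boxdot$ applies. For $\theta=\kappa$ we have $\nu\ne0$, so we need only $\pi(\ell)\le\kappa$. This is clear if $\ell=\kappa^+$. Otherwise the final label of $(a,b)$ in $\bx_{\kappa^+}$ has the form $(0,\ell,n)$, and so $\pi(\ell)<\kappa^+$ by \ref{labels}(b).

\stage{C} For $\theta\le\kappa$, $\bx^q_\theta$ is a record and $\bx_\theta\le\bx^q_\theta$.

By (ii), $\Delta^q_\theta$ is a splitting function. For $\gamma\le h_\theta$, we have $a\sim_\gamma b$ in $\bx^q_\theta$ iff $ra\sim_\gamma rb$ in $\bx_\theta$. Clauses (a)--(c) of \ref{record} follow.

For clause (d), let $\gamma\le h_\theta$. The function $r$ maps a $\gamma$-separated box of $\bx^q_\theta$ to a $\gamma$-separated box of $\bx_\theta$ with the same labels at height $\gamma$. So it suffices that $\bx_\theta$ satisfy $\circledast_{\gamma,\tau}$. This holds by definition for $\gamma<h_\theta$, and by \ref{top}(1) for $\gamma=h_\theta$.

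Finally, $\bx_\theta\le\bx^q_\theta$ follows from (a), (b) and (i)--(iv).

\stage{D} $q\in\bfP$.

Clause (A) is clear. Nothing has changed above $\kappa$, so we consider levels $\theta\le\kappa$.

Clause (B) holds for the new pairs by construction. Let $(a,b)\in O$. At the levels $\le\kappa$ where it is present, it has the same final labels and weights as $(ra,rb)$. By (c), the two pairs also have the same first level of non-zero colour above $\kappa$, and the same weight there. So (B) for $(a,b)$ follows from (B) for $(ra,rb)$ in $p$.

In (C) and (D) we may ignore degenerate quadruples. By (ii), and since $h_\theta$ exceeds every value of $\Delta_\theta$ other than $\infty$:
\begin{enumerate}
\item[$\oplus_2$] if $\theta\le\kappa$ and $a\ne a'$, $b\ne b'$ are in $A^q_\theta$, then
\[\sg^q_\theta(a,a';b,b')=\sg_\theta(ra,ra';rb,rb').\]
\end{enumerate}
So (D) for $\mu<\kappa$ follows from (i), $\oplus_2$, and (D) for $p$. For $\mu>\kappa$ it is unchanged.

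For (C), suppose $c^q_\theta$ is constant on $\{a,a'\}\times\{b,b'\}$, where $a\ne a'$ and $b\ne b'$. A fresh colour is taken by just one pair, so none of the four pairs has a fresh colour at level $\theta$. By $\oplus_1$, $c_\theta$ is constant on $\{ra,ra'\}\times\{rb,rb'\}$. If $\theta<\kappa$, apply (C) for $p$ together with $\oplus_2$ at $\theta$ and at $\theta^+$. If $\theta=\kappa$, then all four pairs are in $O$ by $\oplus_1$, and we apply (d) together with $\oplus_2$.
\end{proof}

\begin{claim}\label{dense}
For each $a<\lambda$, the set $\{q\in\bfP:a\in A^q_{\aleph_0}\}$ is dense.
\end{claim}

\begin{proof}
Let $p\in\bfP$ with $a\notin A_{\aleph_0}$, and let $\ell\in K^+$ be the first level with $a\in A_\ell$. By (D), $\ell$ is not the successor of a singular cardinal. So $\ell=\kappa^+$ for some $\kappa\in K$.

Apply \ref{double} with $D=A_\kappa\cup\{a\}$, $r(a)=0$ and $O=A_\kappa\times A_\kappa$. Its hypotheses (c) and (d) are clauses (B) and (C) for $p$. Since $0\in A_{\aleph_0}$, we get $a\in A^q_{\aleph_0}$.
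\end{proof}

\begin{claim}\label{amal}
Let $\kappa\in K$, and let $p_0,p_1\in\bfP$ agree above $\kappa$. Put $R=A^{p_0}_\kappa\cap A^{p_1}_\kappa$. Assume that $f:A^{p_1}_\kappa\to A^{p_0}_\kappa$ is a bijection such that:
\begin{enumerate}[(a)]
\item $f$ is the identity on $R$;
\item for each level $\theta\le\kappa$, $f$ restricts to an isomorphism of $\bx^{p_1}_\theta$ onto $\bx^{p_0}_\theta$, that is, the heights are equal and $f$ preserves $A_\theta$, $\Delta_\theta$ and $d_\theta$;
\item $\Delta_{\kappa^+}(a,f(a))>\Delta_{\kappa^+}(b,b')$ for all $a\in A^{p_1}_\kappa$ and all distinct $b,b'\in R$.
\end{enumerate}
\underline{Then} $p_0$ and $p_1$ are compatible.
\end{claim}

\begin{proof}
Write $A^e=A^{p_e}_\kappa$. We apply \ref{double} to $p_0$, with
\[D=A^0\cup A^1,\qquad r=\mathrm{id}_{A^0}\cup f,\qquad O=(A^0\times A^0)\cup(A^1\times A^1).\]
Hypothesis \ref{double}(c) holds by clause (B) for $p_0$ and $p_1$, because $f$ preserves the final labels.

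To check \ref{double}(d), let $\{a,a'\}\times\{b,b'\}\subseteq O$ be as there. If all four points lie in one $A^e$, use (C) for $p_e$ and assumption (b).

Otherwise one of the two sides is contained in $R$. [Why? If not, say $a\in A^e\setminus R$. Then $b,b'\in A^e$. One of $b,b'$ is outside $R$, and so $a'\in A^e$ too.] Say $b,b'\in R$; the other case is symmetric. Let $\beta=\Delta_{\kappa^+}(b,b')$. By (c), at level $\kappa^+$ we have $a\sim_{\beta+1}ra$ and $a'\sim_{\beta+1}ra'$. The comparison of $\Delta_{\kappa^+}(a,a')$ with $\beta$ depends only on the $\sim_{\beta+1}$-classes of $a$ and $a'$. Hence
\[\sg_{\kappa^+}(a,a';b,b')=\sg_{\kappa^+}(ra,ra';b,b')=\sg^{p_0}_\kappa(ra,ra';rb,rb'),\]
where the last equality is (C) for $p_0$.

Let $q\ge p_0$ be given by \ref{double}, and let $\theta\le\kappa$. By (b) and \ref{double}(i)--(iv), the record $\bx^q_\theta$ is related to $\bx^{p_1}_\theta$ as in \ref{order}(a),(b). Each $a\in A^q_\theta$ is $\sim_{h}$-equivalent to $f^{-1}(ra)\in A^{p_1}_\theta$, where $h=h^{p_1}_\theta$. So $q\ge p_1$ as well.
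\end{proof}

\begin{claim}\label{cover}
Let $\kappa\in K$ with $\kappa<\lambda$, let $p\in\bfP$, and let $\dot\xi_\varepsilon$, for $\varepsilon<\kappa$, be names for members of $\bfV$. \underline{Then} there are $q\ge_\kappa p$ and a set $U$ of cardinality $\le\kappa$ such that $q$ forces $\dot\xi_\varepsilon\in U$ for all $\varepsilon<\kappa$.
\end{claim}

\begin{proof}
By \ref{mix}(2), it suffices to treat a single name $\dot\xi$. We try to choose, for $i<\kappa^+$, a $\le_\kappa$-increasing sequence of conditions $p_i$, together with $q_i$ and $\xi_i$, so that:
\begin{enumerate}[(i)]
\item $p_0=p$, and at limits $p_i$ is given by \ref{mix}(2);
\item $q_i\ge p_i$ forces $\dot\xi=\xi_i$, where $\xi_i\notin\{\xi_j:j<i\}$;
\item $p_{i+1}=p_i*_\kappa q_i$.
\end{enumerate}
If for some $i$ there is no $q_i$ as in (ii), then $p_i$ forces $\dot\xi\in\{\xi_j:j<i\}$ and we are done. So suppose the construction continues for $\kappa^+$ steps. The $q_i$ are pairwise incompatible, and we shall find two which are compatible. Note that for $i<j$ and $\theta>\kappa$,
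\[\bx^{q_i}_\theta=\bx^{p_{i+1}}_\theta\le\bx^{q_j}_\theta .\]

As $\kappa^{<\kappa}=\kappa$, there is $S\subseteq\kappa^+$ of cardinality $\kappa^+$ such that the sets $A^{q_i}_\kappa$, for $i\in S$, form a $\Delta$-system, say with root $R$. Choose bijections $g_i:\zeta_i\to A^{q_i}_\kappa$ with $\zeta_i<\kappa$. There are fewer than $\kappa$ levels $\theta\le\kappa$, and $|L_\theta|\le\kappa$ for each of them. So, shrinking $S$, we may assume that the following do not depend on $i\in S$: the ordinal $\zeta_i=\zeta$, the function $g_i^{-1}\rest R$, and the copy of $\langle\bx^{q_i}_\theta:\theta\le\kappa\rangle$ under $g_i^{-1}$.

Let $i(*)=\min S$. Let $A^*$ and $h^*$ be the domain and the height of $\bx^{q_{i(*)}}_{\kappa^+}$. Then $R\subseteq A^*$ and $|A^*|\le\kappa$. By \ref{order}(c), for each $i\in S$ there is $g^*_i:\zeta\to A^*$ such that $g_i(\varepsilon)\sim_{h^*}g^*_i(\varepsilon)$ in $\bx^{q_i}_{\kappa^+}$, for all $\varepsilon<\zeta$. There are at most $\kappa$ such functions, so $g_i^*=g_j^*$ for some $i<j$ in $S$. Then, in $\bx^{q_j}_{\kappa^+}$,
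\[\Delta(g_i(\varepsilon),g_j(\varepsilon))\ge h^*>\Delta(b,b')\quad\text{for $\varepsilon<\zeta$ and distinct $b,b'\in R$.}\]
So \ref{amal} applies to $q_i*_\kappa q_j$ and $q_j$, with $f=g_i\circ g_j^{-1}$. Since $q_i\le q_i*_\kappa q_j$, the conditions $q_i$ and $q_j$ are compatible, a contradiction.
\end{proof}

\begin{conclusion}\label{pres}
1) Forcing with $\bfP$ preserves cofinalities, hence cardinals.

\noindent 2) If $\kappa<\lambda$ is regular, then $\bfP$ forces $2^\kappa\le\lambda$.
\end{conclusion}

\begin{proof}
1) Suppose a regular cardinal $\rho$ acquires cofinality $\kappa<\rho$. Then $\kappa$ is regular in $\bfV$. If $\kappa<\lambda$, this contradicts \ref{cover}. Otherwise $\rho>\lambda\ge|\bfP|$, which is also impossible.

\noindent 2) Given a name $\dot x$ for a subset of $\kappa$, choose for each $\varepsilon<\kappa$ a maximal antichain deciding ``$\varepsilon\in\dot x$''. Let $\dot\xi_\varepsilon$ name the member of this antichain which lies in the generic filter. By \ref{cover}, densely many conditions force $\dot x$ to equal a name built from at most $\kappa$ conditions. There are at most $\lambda^\kappa=\lambda$ such names.
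\end{proof}

\section{Rectangles}

\begin{theorem}\label{main}
Assume GCH, and let $\lambda$ be a regular uncountable cardinal such that no cardinal $\le\lambda$ is inaccessible. \underline{Then} there is a cofinality preserving forcing notion $\bfP$ such that in $\bfV^\bfP$ we have $2^{\aleph_0}=\lambda$, and there are $X\subseteq{}^\omega2$ and closed sets $F_n\subseteq{}^\omega2\times{}^\omega2$, for $1\le n<\omega$, satisfying:
\begin{enumerate}[(a)]
\item $|X|=\lambda$ and $X\times X\subseteq B:=\bigcup_nF_n$;
\item if $Y_1\times Y_2\subseteq F_n$, then $Y_1^{(n^2)}=\varnothing$ or $Y_2^{(n^2)}=\varnothing$;
\item $B$ contains no perfect rectangle.
\end{enumerate}
Moreover, (a)--(c) remain true in every further cardinal preserving forcing extension.
\end{theorem}

\begin{proof}
Let $\bfP$ be as in \ref{forcing}. It preserves cofinalities by \ref{pres}. Let $G\subseteq\bfP$ be generic. We use only the level $\aleph_0$ of the conditions in $G$, so we omit the subscript and write $\bx^p=(A^p,h^p,\Delta^p,d^p)$ and $W^p$. Both $A^p$ and $h^p$ are finite.

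\stage{A} The tree.

By \ref{dense}, $\Delta=\bigcup_{p\in G}\Delta^p$ is a splitting function on $\lambda$, with values in $\omega\cup\{\infty\}$. By \ref{order}(c):
\begin{enumerate}
\item[$\oplus$] for $p\in G$, each $\sim_{h^p}$-class of $\lambda$ contains exactly one member of $A^p$.
\end{enumerate}
As $\lambda$ is infinite, it follows that the heights $h^p$ for $p\in G$ are unbounded in $\omega$. Hence each $\sim_k$ has finitely many classes.

Let $Z$ be the set of $\subseteq$-decreasing sequences $\eta=\langle\eta(k):k<\omega\rangle$ in which $\eta(k)$ is a $\sim_k$-class. This is the space of branches of a finitely branching tree, so we may identify it with a closed subset of ${}^\omega2$. Its topology is that of the splitting function $\Delta(\eta,\eta')=\sup\{k:\eta(k)=\eta'(k)\}$, read as $\infty$ when $\eta=\eta'$.

For $a<\lambda$, let $\eta_a\in Z$ be the sequence of the classes of $a$. Then $\Delta(\eta_a,\eta_b)=\Delta(a,b)$. So $X=\{\eta_a:a<\lambda\}$ has cardinality $\lambda$. With \ref{pres}(2), this gives $2^{\aleph_0}=\lambda$.

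\stage{B} The closed sets.

For $a,b<\lambda$ and $k<\omega$, let $d_k(a,b)=d^p_k(a,b)$ for any $p\in G$ with $a,b\in A^p$ and $h^p\ge k$. This is well defined and depends only on the $\sim_k$-classes of $a$ and $b$. So we regard $d_k$ as a function of two classes.

For $\eta,\eta'\in Z$, let $w_k(\eta,\eta')$ be the sum of the bounds of the labels over the runs of the finite sequence
\[\langle d_j(\eta(j),\eta'(j)):j\le k\rangle .\]
It depends only on $\eta(k)$ and $\eta'(k)$, and it is non-decreasing in $k$. Put
\[F_n=\{(\eta,\eta')\in Z\times Z:w_k(\eta,\eta')\le n\text{ for all }k<\omega\}.\]
This is a closed set. If $p\in G$ and $a,b\in A^p$, then $w_k(\eta_a,\eta_b)=W^p(a,b)$ for all $k\ge h^p$, by \ref{order}(b). This proves (a).

\stage{C} No $n^2$-box in $Z$ has all its pairs in $F_n$.

Suppose there is such a box. Choose $p\in G$ such that the box is $h^p$-separated. Using $\oplus$, replace each point $\eta$ of the box by the member of $A^p\cap\eta(h^p)$. The values of $\Delta$ within each side do not change, so we get an $n^2$-box in $\bx^p$. The weight of each of its pairs is the value of $w_{h^p}$ on the corresponding original pair, so it is at most $n$. This contradicts \ref{top}(2).

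Clause (b) now follows from \ref{subbox}(3).

\stage{D} The conclusion.

Suppose $B$ contains a perfect rectangle. By the Baire category theorem, some $F_n$ contains a non-empty relatively open subrectangle of it. The sides of this subrectangle have no isolated points, contradicting (b). So (c) holds.

Stages C and D apply to any branches of the tree, including those in a further extension. This gives the last assertion.
\end{proof}

\begin{remark}\label{rem}
1) An uncountable set of reals is not scattered. So no $F_n$ contains a product of two uncountable sets.

\noindent 2) Colour $(\eta,\eta')\in X\times X$ by the least $n$ with $(\eta,\eta')\in F_n$. This is a countable colouring of the square of a set of reals of size $2^{\aleph_0}=\lambda$. In each of its monochromatic rectangles, one side is scattered of finite height.

\noindent 3) In particular $B$ contains no perfect square. So by $(*)_1$ of \S0, the same model also satisfies $\lambda<\lambda_{\omega_1}(\aleph_0)$.
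\end{remark}

We turn to the upper bound. The next claim is Shelah's $(*)_2$ of \S0, stated without GCH. Its proof for c.c.c.\ extensions is omitted in \cite[4.11]{Sh522}, so we include one. The rank is a variant of the degrees used there.

\begin{claim}\label{upper}
Let $\chi=(2^{\aleph_1})^+$ and let $\bfQ$ be a c.c.c.\ forcing notion. \underline{Then} in $\bfV^\bfQ$, every analytic set containing an $(\aleph_1,\chi)$-rectangle contains a perfect rectangle.
\end{claim}

\begin{proof}
\stage{A} The rank.

Let $B$ be the projection of the set of branches of a tree $T$ on $2\times2\times\omega$. An \emph{approximation} $e$ consists of some $k<\omega$, non-empty one-to-one sequences $\langle u_i:i<m\rangle$ and $\langle v_j:j<m'\rangle$ from ${}^k2$, and $w_{ij}\in{}^k\omega$ with $(u_i,v_j,w_{ij})\in T$.

A \emph{left doubling} of $e$ is an approximation with some $k'>k$, and with sequences of lengths $2m$ and $m'$, in which:
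\begin{itemize}
\item $u'_i$ and $u'_{m+i}$ extend $u_i$;
\item $v'_j$ extends $v_j$;
\item $w'_{ij}$ and $w'_{m+i,j}$ extend $w_{ij}$.
\end{itemize}
A \emph{right doubling} is defined symmetrically.

Let $E_0$ be the countable set of all approximations. Let $E_{\beta+1}$ consist of those $e\in E_\beta$ which have both a left and a right doubling in $E_\beta$, and take intersections at limits. Suppose $E_\beta=E_{\beta+1}\ne\varnothing$ for some $\beta$. Then, doubling alternately on the left and on the right inside $E_\beta$, we build two perfect trees, and the $w_{ij}$ show that the product of their sets of branches is contained in $B$.

So if $B$ contains no perfect rectangle, each $e$ has a \emph{rank}, the last $\beta$ with $e\in E_\beta$, and the ranks are bounded below $\omega_1$. Each $e$ also has a \emph{side}, left or right, on which all its doublings have smaller rank.

\stage{B} Large types.

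Suppose the claim fails. Passing to a stronger condition, assume it is forced that:
\begin{itemize}
\item the projection of $\dot T$ contains no perfect rectangle;
\item the reals $\dot x_\zeta$ ($\zeta<\omega_1$) are pairwise distinct, and so are the reals $\dot y_\xi$ ($\xi<\chi$);
\item each $(\dot x_\zeta,\dot y_\xi,\dot z_{\zeta,\xi})$ is a branch of $\dot T$.
\end{itemize}
By the c.c.c., some $\alpha<\omega_1$ is forced to exceed all the ranks.

A \emph{type} is a triple $(e,\beta,\epsilon)$, where $e$ is a finite object of the shape of an approximation, $\beta<\alpha$, and $\epsilon$ is a side. There are countably many types. Let $s$ and $t$ be finite one-to-one sequences from $\omega_1$ and from $\chi$. A condition \emph{realizes} $(e,\beta,\epsilon)$ at $(s,t)$ if $|s|=m$, $|t|=m'$, and the condition forces that:
\begin{itemize}
\item $e$ is an approximation of rank $\beta$ and side $\epsilon$;
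\item $u_i$, $v_j$, $w_{ij}$ are initial segments of $\dot x_{s(i)}$, $\dot y_{t(j)}$, $\dot z_{s(i),t(j)}$ respectively.
\end{itemize}
A type is \emph{large} if there are pairwise disjoint $s_\zeta$ ($\zeta<\omega_1$) and pairwise disjoint $t_\xi$ ($\xi<\chi$) such that, for all $\zeta$ and $\xi$, some condition $q_{\zeta,\xi}$ realizes it at $(s_\zeta,t_\xi)$. We note:
\begin{enumerate}
\item[$\otimes$] Let $\mathcal T$ be a set of types, and let $t_\xi$ ($\xi<\chi$) be pairwise disjoint. Suppose that for each $\xi$ there are uncountably many pairwise disjoint $s$ such that some member of $\mathcal T$ is realized at $(s,t_\xi)$. Then some member of $\mathcal T$ is large.
\end{enumerate}
[Why? For each $\xi$, a single type works for an uncountable family of such $s$. There are only $2^{\aleph_1}<\chi$ possibilities for the type and the family.]

Applying $\otimes$ to sequences of length $1$, we see that there is a large type.

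\stage{C} The contradiction.

Take a large type $(e,\beta,\epsilon)$ with $\beta$ minimal, and fix $s_\zeta$, $t_\xi$, $q_{\zeta,\xi}$ as above.

Suppose $\epsilon$ is left. For each $\xi$, by the c.c.c., there are uncountably many disjoint pairs $\{\zeta,\zeta'\}$ such that $q_{\zeta,\xi}$ and $q_{\zeta',\xi}$ are compatible. A common extension forces that long enough initial segments of the reals indexed by $(s_\zeta{}^\frown s_{\zeta'},t_\xi)$ form a left doubling of $e$. So a further extension realizes, at $(s_\zeta{}^\frown s_{\zeta'},t_\xi)$, a type of rank less than $\beta$. By $\otimes$, this contradicts the minimality of $\beta$.

Suppose $\epsilon$ is right. Call $\{\xi,\xi'\}$ \emph{good} if $q_{\zeta,\xi}$ and $q_{\zeta,\xi'}$ are compatible for every $\zeta<\omega_1$. Every subset of $\chi$ of cardinality $\chi$ contains a good pair. [Why? Otherwise colour each of its pairs by a $\zeta$ showing that it is not good. The Erd\H os--Rado relation $\chi\to(\aleph_1)^2_{\aleph_1}$ then yields an uncountable antichain in $\bfQ$.] So there are $\chi$ disjoint good pairs. For each of them and each $\zeta$, a type of rank less than $\beta$ is realized at $(s_\zeta,t_\xi{}^\frown t_{\xi'})$, as before. Again $\otimes$ gives a contradiction.
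\end{proof}

\begin{conclusion}\label{exact}
Let $\lambda\ge\aleph_2$ and $\bfP$ be as in \ref{main}. In any c.c.c.\ extension of $\bfV^\bfP$, the following are equivalent for cardinals $1\le\lambda_1\le\lambda_2\le2^{\aleph_0}$:
\begin{enumerate}[(a)]
\item every analytic set containing a $(\lambda_1,\lambda_2)$-rectangle contains a perfect rectangle;
\item every $F_\sigma$ set containing a $(\lambda_1,\lambda_2)$-rectangle contains a perfect rectangle;
\item $\lambda_1\ge\aleph_1$ and $\lambda_2>\lambda$.
\end{enumerate}
\end{conclusion}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c): If $\lambda_1\le\aleph_0$, a set $Y\times{}^\omega2$ with $Y$ countably infinite refutes (b). If $\lambda_2\le\lambda$, the set $B$ of \ref{main} refutes (b).

(c)$\Rightarrow$(a): In $\bfV^\bfP$ we have $2^{\aleph_1}=\lambda$, by \ref{pres}(2) and \ref{main}. Apply \ref{upper} there.
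\end{proof}

\begin{conclusion}\label{indep}
If ZFC is consistent, \underline{then} the statement ``every Borel set containing an $\aleph_{\omega_1}$-rectangle contains a perfect rectangle'' is independent of $\mathrm{ZFC}+\mathrm{MA}+2^{\aleph_0}>\aleph_{\omega_1}$.
\end{conclusion}

\begin{proof}
Start with a model of GCH which has no inaccessible cardinals. Force $\mathrm{MA}+2^{\aleph_0}>\aleph_{\omega_1}$ by the usual c.c.c.\ iteration. The statement then holds, by \ref{upper}. If instead we first force with $\bfP$ for $\lambda=\aleph_{\omega_1+1}$, and then force MA by a c.c.c.\ iteration, the statement fails, by \ref{main}.
\end{proof}

\begin{discussion}\label{disc}
The absence of inaccessibles is used mainly through \ref{pi}. That claim keeps the number of labels at level $\theta$ down to $\theta$, and so provides the isomorphic conditions in \ref{cover}. It fails for inaccessible $\lambda$: the function $\mu\mapsto\pi(\mu^+)$ is regressive on the singular cardinals, so by Fodor's lemma it is constant on $\lambda$ of them.

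We leave open whether $\boxtimes_\lambda$ is consistent for $\lambda$ above a weakly inaccessible cardinal. By \ref{main}, GCH cannot be dropped from $(*)_2$ of \S0 by replacing $\aleph_3$ with any cardinal below the first inaccessible of the ground model.
\end{discussion}

\end{document}
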